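\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[osf,sc]{mathpazo}

\def\1{{\mathbf{1}}}
\def\FF{{\mathbf{F}}}
\def\C{{\mathcal{C}}}
\def\M{{\mathcal{M}}}
\def\O{{\mathcal{O}}}
\def\H{{\mathrm{H}}}
\def\N{{\mathrm{N}}}
\def\fp{{\mathfrak{p}}}
\def\fm{{\mathfrak{m}}}
\def\fb{{\mathfrak{b}}}
\def\phi{{\varphi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
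\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The structure of class modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taelman has attached to a Drinfeld module over a global function field a finite $\FF_q[t]$-module, its class module. For the Carlitz module it is an $\Ext^2$ of shtukas, and takes the place of the ideal class group.

We show that every finite $\FF_q[t]$-module is the class module of the Carlitz module over infinitely many fields of a fixed degree. If $q>2$ is even these fields can be taken real quadratic, so that the analogue of Gauss's class number one conjecture holds. We also prove the analogue of the $\ell$-torsion conjecture, uniformly in the prime: over fields of bounded degree and of genus $g$, the class module of a Drinfeld module of rank $r$ is generated by $(r+o(1))\,g/\log_q g$ elements. The order of magnitude is best possible, and in characteristic $2$ so is the constant.
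\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Notation}

We fix a finite field $k$ of cardinality $q$ and characteristic $p$. Unlabelled tensor products are taken over $k$. Put $A=k[t]$ and $F=k(\theta)$. By a prime of $A$ we mean a monic irreducible polynomial $\ell$, and we write $|\ell|=q^{\deg\ell}$. For a finite $A$-module $M$ we put $\rk_\ell M=\dim_{A/\ell}M/\ell M$. The minimal number of generators of $M$ is
\[
	\mu(M)=\max_\ell \,\rk_\ell M.
\]

The letter $K$ denotes a finite extension of $F$ with constant field $k$. We write $n$ for its degree, $X$ for the associated smooth projective curve, $g$ for the genus of $X$, and $\infty$ for the polar divisor of $\theta$ on $X$. Finally, $\O_K$ is the integral closure of $k[\theta]$ in $K$, and $K_\infty=K\otimes_F k((\theta^{-1}))$.

\subsection{The class module}

A Drinfeld module $E$ of rank $r\geq1$ over $\O_K$ is given by an operator
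\begin{equation}\label{drinfeld}
	\phi(t)=\theta+a_1\tau+\cdots+a_r\tau^r,\qquad a_i\in\O_K,\quad a_r\neq0,
\end{equation}
where $\tau$ is the $q$-th power map. It turns every $\O_K$-algebra $S$ into an $A$-module $E(S)$. We write $a\cdot u$ for the action of $a\in A$ on $u\in E(S)$. The exponential of $E$ is an open additive map $\exp_E\colon K_\infty\to E(K_\infty)$ satisfying $\exp_E(\theta\xi)=t\cdot\exp_E\xi$. The Carlitz module $C$ is given by $\phi(t)=\theta+\tau$.

\begin{definition}
The \emph{unit module} and the \emph{class module} of $E$ are
\[
	U(E/\O_K)=E(\O_K)\cap\exp_E K_\infty,\qquad
	H(E/\O_K)=\frac{E(K_\infty)}{E(\O_K)+\exp_E K_\infty}.
\]
\end{definition}

Taelman \cite{Taelman10} proved that the first is finitely generated and that the second is finite. In \cite{Taelman11} he identified $H(C/\O_K)$ with $\Ext^2(\1,\C)$, where $\C$ is the Carlitz shtuka. This makes it the counterpart of the class group $\Ext^2(\1,\mathbf{Z}(1))$ of a number field. Since then several theorems on class groups have been carried over, among them the class number formula \cite{Taelman12}, the theorems of Herbrand--Ribet and Mazur--Wiles \cite{Taelman12b,Angles15}, and Iwasawa's growth formula \cite{Kataoka25}.

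Here we take up three classical \emph{problems} on class groups. Is every finite abelian group the class group of a number field? Are there, as Gauss expected, infinitely many real quadratic fields of class number one? How large can the $\ell$-rank of the class group be, for fields of a given degree?

\subsection{Which modules occur}

\begin{theorem}\label{thm1}
Let $M$ be a finite $A$-module. There is an integer $n$ for which there exist separable extensions $K/F$ of degree $n$ and of arbitrarily large genus with
\[
	H(C/\O_K)\cong M.
\]
One can take $n=pm$ for any $m>\max(1,\mu(M))$ prime to $q(q-1)$. One can take $n=p$ if $q$ is not prime, and also if $q>2$ and $M$ is cyclic.
\end{theorem}

The theorem prescribes the whole class module, and not only finitely many of its primary parts. It is proved in \S\ref{sec1}. Call a quadratic extension of $F$ \emph{real} if the infinite place splits in it. For $n=p=2$ the fields that we construct are real, and we obtain:

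\begin{corollary}\label{gauss}
Assume that $q>2$ is even. Then every finite $A$-module is isomorphic with $H(C/\O_K)$ for infinitely many real quadratic extensions $K/F$. In particular, infinitely many real quadratic extensions have trivial class module.
\end{corollary}

\subsection{The number of generators}

The $\ell$-torsion conjecture predicts that the $\ell$-rank of the class group of a number field of fixed degree and of discriminant $\Delta$ is $o(\log|\Delta|)$. Brumer and Silverman \cite{Brumer96} have asked if it is even $O(\log|\Delta|/\log\log|\Delta|)$; see also \cite{Ellenberg07}. In our setting the genus replaces $\log|\Delta|$. The presentation of $H(C/\O_K)$ that follows from \cite{Taelman11} has at most $g$ generators, and this is the analogue of the trivial bound.

\begin{theorem}\label{thm2}
Let $E$ be as in \textup{(\ref{drinfeld})}. Let $B$ be an effective divisor supported on $\infty$ such that $a_i\in\H^0(X,\O_X((q^i-1)B))$ for all $i$, and put $h=g+q^r\deg B$. Then for every integer $e\geq1$ we have
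\[
	\mu\big(H(E/\O_K)\big)\leq r\Big(\frac{h}{e}+nq^{e-1}\Big).
\]
\end{theorem}

For the Carlitz module one can take $B=0$, so that $h=g$. Put $\Lambda=\log_q(h/n)$. If $\Lambda$ is large then the choice $e=\lfloor\Lambda-2\log_q\Lambda\rfloor$ gives the bound $(1+o(1))\,rh/\Lambda$. In particular the question of Brumer and Silverman has an affirmative answer for class modules, with a bound that does not depend on the prime:

\begin{corollary}\label{torsion}
Fix a Drinfeld module $E$ of rank $r$, and let $K$ range over extensions of bounded degree of the field over which $E$ is given. Then, as $g\to\infty$,
\[
	\max_\ell\,\rk_\ell H(E/\O_K)\leq (r+o(1))\,\frac{g}{\log_q g}.
\]
\end{corollary}

This is optimal up to a factor $p/2$, and hence optimal in characteristic $2$.

\begin{theorem}\label{thm3}
Let $E$ be a Drinfeld module of rank $r$ over $k[\theta]$ and let $\ell$ be a prime of $A$. There is a sequence of separable extensions $K/F$ of degree $p$ with $g\to\infty$ and
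\[
	\rk_\ell H(E/\O_K)\geq\Big(\frac{2r}{p}-o(1)\Big)\frac{g}{\log_q g}.
\]
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} are proved in \S\ref{sec2} and \S\ref{sec3}.

\subsection{A bound for shtukas}

The inequality of Theorem \ref{thm2} has a counterpart for shtukas that need not come from a Drinfeld module. As in \cite{Lafforgue09,Taelman11}, a shtuka on $X$ is a diagram
\[
	\M=\left[\M\overset{\sigma}{\longrightarrow}\M'\overset{j}{\longleftarrow}\tau^\ast\M\right]
\]
of quasi-coherent sheaves on $X\times\Spec A$, with $\tau$ the Frobenius of the first factor. In the unit shtuka $\1$ all three sheaves are the structure sheaf and both maps are the identity.

\begin{theorem}\label{thm4}
Assume that $\M$ and $\M'$ are locally free of finite rank, and let $r$ be the rank of $\M'$. Let $\ell$ be a prime of $A$ such that $\sigma\colon\M/\ell\M\to\M'/\ell\M'$ is generically surjective. Then for every integer $e\geq1$ we have
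\[
	\rk_\ell\Ext^2(\1,\M)\leq\frac1e\dim_{A/\ell}\H^1(X,\M'/\ell\M')+rnq^{e-1}.
\]
\end{theorem}

The proof is in \S\ref{sec4}.

\subsection{Remarks}

\begin{remark}
Corollary \ref{gauss} is false for $q=2$. The different of a real quadratic $K$ is generated by a polynomial $D\in k[\theta]$ of degree $g+1$. As in \S\ref{sec3}, the trace maps $H(C/\O_K)$ onto the quotient of $C(k[\theta]/D)$ by the image of $U(C/k[\theta])$. For $q=2$ this unit module has four elements, so that $\dim_k H(C/\O_K)\geq g-1$.
\end{remark}

\begin{remark}
Our constructions depend on wild ramification, and they leave Gauss's problem open for quadratic extensions in odd characteristic. For prime $q$ we do not know if one degree $n$ suffices for all $M$. For odd $p$ we do not know the optimal constant in Corollary \ref{torsion}.
\end{remark}

\begin{remark}
A Drinfeld module over an arbitrary coefficient ring restricts to one over a polynomial subring, with the same class module. So the bound $O(g/\log g)$ of Corollary \ref{torsion} holds for all coefficient rings.
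\end{remark}

\begin{remark}
For $\M=\1$ and $\ell=t$, Theorem \ref{thm4} bounds the dimension of the space of regular differentials fixed by the $k$-linear Cartier operator. This space contains $\Pic(X)[p]\otimes_{\FF_p}k$, see \cite{Serre58}. So the bound $g/e+nq^{e-1}$ also applies to the $p$-rank of the divisor class group of $K$.
\end{remark}

\subsection{Acknowledgements}

Several ingredients come from earlier work. Class modules with modulus, and their behaviour under the trace, are due to Kataoka and Okumura \cite{Kataoka25}. Proposition \ref{descent} should be compared with their Galois descent. The proof of Proposition \ref{sieve} follows Hooley's treatment of Artin's conjecture \cite{Hooley67}, which was adapted to the Carlitz module by Hsu \cite{Hsu97}. We impose a Frobenius condition as in Lenstra \cite{Lenstra77}, and use a counting argument of Gupta and Murty \cite{Gupta84}. Lemma \ref{kummer} is Kummer theory in the manner of Bashmakov and Ribet; compare \cite{Chi01}. The Cartier operator was brought to bear on class modules in \cite{Taelman12b}, and multiplication by $p$-th powers of functions was used to bound its kernel by Re \cite{Re01}. The closest classical result to Theorem \ref{thm1} known to us is Perret's theorem \cite{Perret99} that every finite abelian group is the class group of a ring of $S$-integers in a global field.

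\section{Class modules with modulus}\label{modulus}

\subsection{Definition}

For a nonzero $D\in\O_K$ the ideal $D\O_K$ is a submodule of $E(\O_K)$. Following \cite{Kataoka25} we put
\[
	H_D(E/\O_K)=\frac{E(K_\infty)}{D\O_K+\exp_EK_\infty}.
\]
The definitions give an exact sequence
\begin{equation}\label{ray}
	U(E/\O_K)\longrightarrow E(\O_K/D)\longrightarrow H_D(E/\O_K)
	\longrightarrow H(E/\O_K)\longrightarrow0.
\end{equation}

\subsection{A rational function field}\label{rational}

The following notation is in force until the end of \S\ref{sec1}. Let $m\geq1$ be prime to $q(q-1)$, with $m>1$ if $q=2$. In particular $m$ is odd. Put
\[
	K_0=k(x),\qquad R=k[x],\qquad x^m=\theta.
\]
The extension $K_0/F$ is totally ramified at $\theta=0$ and at infinity, and unramified elsewhere. Put
\[
	J=\{0,\ldots,m-1\}\ \text{ if }q>2,\qquad J=\{1,\ldots,m-1\}\ \text{ if }q=2.
\]

For $z\in\FF_p^\times$ let $C_z$ be the Drinfeld module given by $\theta+z\tau$. It is conjugate to $C=C_1$ by a constant in $\bar k$. If $\sum e_i\tau^i$ is the Carlitz exponential, then the exponential of $C_z$ is $\exp_z=\sum z^ie_i\tau^i$. Let $U_z\subset C_z(R)$ be the submodule generated by $1,x,\ldots,x^{m-1}$.

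\begin{lemma}\label{units}
We have $U(C_z/R)=U_z$ and $H(C_z/R)=0$. Hence, for all nonzero $D\in R$,
\[
	H_D(C_z/R)=\coker\big(U_z\to C_z(R/D)\big).
\]
\end{lemma}

\begin{proof}
Put $\fm=x^{-1}k[[x^{-1}]]$, so that $K_{0,\infty}=R\oplus\fm$. Since $|e_i|=|\theta|^{-iq^i}$, we have $|\exp_z\xi-\xi|<|\xi|$ for all nonzero $\xi\in\theta\fm$, and $\exp_z$ maps $\theta\fm$ bijectively onto itself (compare \cite[\S3.2]{Taelman11}). The subgroups $\theta^i\fm$ exhaust $K_{0,\infty}$, so the image of $\exp_z$ is the submodule of $C_z(K_{0,\infty})$ generated by $\theta\fm$. Now $\theta\fm$ is spanned over $k$ by $\fm$ and $1,x,\ldots,x^{m-1}$, and $t\cdot\fm\subset\theta\fm$. So this image is $U_z\oplus\fm$. This gives the first two assertions, and the third follows from (\ref{ray}).
\end{proof}

\begin{lemma}\label{free}
The elements $x^j$ with $j\in J$ are $A$-linearly independent in $C_z(R)$. Let $u=\sum_{j\in J}\alpha_j\cdot x^j$, and let $\ell$ be a prime that does not divide all the $\alpha_j\in A$. Then $u\notin\ell\cdot C_z(K_0)$. If $q=2$, then moreover $u\notin C(F)+\ell\cdot C(K_0)$.
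\end{lemma}

\begin{proof}
Put $K_0'=\bigoplus_{j\in J}Fx^j$ and $R'=R\cap K_0'$. If $q>2$ these are $K_0$ and $R$. If $q=2$ then $C(K_0)=C(F)\oplus K_0'$ as $A$-modules, because $m$ is odd.

Let $I$ be the set of degrees of nonzero elements of $R'$. No $i\in I$ satisfies $(q-1)i=m$. Therefore $t$ maps an element of $R'$ of degree $i$ to one of degree $\delta(i)=\max(i+m,qi)$. The map $\delta\colon I\to I$ is injective and $\delta(i)>i$. So every element of $I$ is uniquely of the form $\delta^\nu(i)$ with $\nu\geq0$ and $i\notin\delta(I)$. It follows that the $x^i$ with $i\in I\setminus\delta(I)$ form an $A$-basis of $R'$. They include the $x^j$ with $j\in J$. This proves the independence, and shows that $u\notin\ell\cdot R'$.

If one of the two remaining assertions failed, then after projecting to $K_0'$ we would have $u=\ell\cdot v$ with $v\in K_0'$. Such a $v$ is integral over $R$, so it lies in $R'$, a contradiction.
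\end{proof}

\subsection{An extension of degree $p$}

Fix a generator $c$ of $k^\times$. Let $D\in R$ be squarefree and non-constant, and put
\begin{equation}\label{field}
	K=K_0(y),\qquad y^p-cy=1/D.
\end{equation}
Over $\bar k$ this becomes an Artin--Schreier equation with $\deg D$ simple poles. So $K/K_0$ is separable of degree $p$, the constant field of $K$ is $k$, and its genus is $(p-1)(\deg D-1)$. For odd $p$ the extension is not Galois. The purpose of the constant $c$ is to make the twists $C_z$ that occur in the next proof distinct.

\begin{proposition}\label{descent}
If $H_D(C_z/R)=0$ for all $z\in\FF_p^\times$ different from $1$, then
\[
	H(C/\O_K)\cong H_D(C/R).
\]
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{basis}
	\O_K=R\oplus DRy\oplus\cdots\oplus DRy^{p-1}.
\end{equation}
This holds after inverting $D$, since (\ref{field}) defines an \'etale $R[1/D]$-algebra. A prime dividing $D$ is totally ramified in $K$, and $1,Dy,\ldots,Dy^{p-1}$ have valuations $0,p-1,\ldots,1$ at the prime above it. So they form a local integral basis there as well.

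Iterating (\ref{field}) gives $y^q\in z_0y+K_0$, where $z_0=c^{(q-1)/(p-1)}$ is a generator of $\FF_p^\times$. For $-1\leq i\leq p-1$ let $V_i\subset K_\infty$ be the $K_{0,\infty}$-span of the $y^\nu$ with $0\leq\nu\leq i$. For $\xi\in K_{0,\infty}$ we have
\[
	(\xi y^i)^q\equiv z_0^i\,\xi^qy^i\pmod{V_{i-1}}.
\]
So the $V_i$ are closed submodules of $C(K_\infty)$ that are preserved by the Carlitz exponential. The coefficient of $y^i$ identifies $V_i/V_{i-1}$ with $C_z(K_{0,\infty})$ for $z=z_0^i$, and the exponential induces $\exp_z$ on this quotient. By (\ref{basis}), the image of $\O_K\cap V_i$ in it is $R$ if $i=0$ and $DR$ if $i>0$.

Lemma \ref{units} (for $i=0$) and the hypothesis (for $0<i<p-1$) now give
\[
	V_i=V_{i-1}+(\O_K\cap V_i)+\exp_C V_i\qquad(0\leq i\leq p-2).
\]
Hence $V_{p-2}\subset\O_K+\exp_C K_\infty$, and $H(C/\O_K)$ can be computed in $V_{p-1}/V_{p-2}$. Since $z_0^{p-1}=1$, the result is $H_D(C/R)$.
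\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

By Lemma \ref{units} and Proposition \ref{descent} it suffices to find squarefree polynomials $D$ for which $U_z\to C_z(R/D)$ has cokernel $M$ for $z=1$, and is surjective for the other $z$. We choose the prime factors of $D$ one at a time. Their behaviour at finitely many primes $\ell$ of $A$ is prescribed using Kummer theory, and all other $\ell$ are dealt with by a sieve.

\subsection{Kummer theory}

We use the following facts about the torsion $C[b]\cong A/b$ of the Carlitz module; see \cite[Ch.~12]{Rosen02}. The field $F(C[b])$ has Galois group $(A/b)^\times$ over $F$. The Frobenius at a monic prime $P(\theta)$ with $P\nmid b$ acts as $P$. The field embeds in $k((\theta^{-1}))(\lambda)$, where $\lambda^{q-1}=-\theta$. For a prime $\ell$, the nonzero elements of $C[\ell]$ are the roots of a polynomial that is Eisenstein at $\ell(\theta)$.

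Let $a,b\in A$ be monic, with $a\mid b$. For $j\in J$ choose a solution $v_j$ of $a\cdot v_j=x^j$ in the Carlitz module, and put
\[
	L(a,b)=K_0\big(C[b],\,(v_j)_{j\in J}\big).
\]

\begin{lemma}\label{kummer}
The extension $L(a,b)/K_0$ is Galois, has constant field $k$, is tame at infinity, and is unramified at the primes of $R$ not dividing $b(\theta)$. For all $\gamma\in(A/b)^\times$ and $(w_j)\in C[a]^J$ there is a $\sigma\in\Gal(L(a,b)/K_0)$ which acts as $\gamma$ on $C[b]$ and satisfies $\sigma v_j=v_j+w_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
The extension is the splitting field of monic polynomials over $R$ whose derivatives are the constants $a(\theta)$ and $b(\theta)$. So it is Galois, and unramified at the primes not dividing $b(\theta)$. By Lemma \ref{units} we can write $x^j=\exp_C\xi_j$, and then $\exp_C(\xi_j/a(\theta))$ is an $a$-division point of $x^j$ in $K_{0,\infty}$. So $L(a,b)$ embeds in $K_{0,\infty}(\lambda)$. As $m$ is prime to $q-1$, this field is totally and tamely ramified over $K_{0,\infty}$. This proves the first assertion.

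If $b$ and $b'$ are coprime then $L(a,b)\cap L(a',b')$ has constant field $k$, is unramified over $R$ and is tame at infinity. By the Riemann--Hurwitz formula it equals $K_0$. So in proving the second assertion we may assume that $b$ is a power of a prime $\ell$.

Comparing ramification at infinity shows that $F(C[b])\cap K_0=F$, so that $K_0(C[b])$ has group $(A/b)^\times$ over $K_0$. The map $\sigma\mapsto(\sigma v_j-v_j)_j$ identifies the group of $L(a,b)$ over $K_0(C[b])$ with a subgroup $\Gamma$ of $C[a]^J$, and we must show that $\Gamma=C[a]^J$. The subgroup $\Gamma$ is stable under $(A/b)^\times$. A local ring is additively generated by its units, so $\Gamma$ is an $A$-submodule.

Suppose that it is a proper one. Then $\ell\mid a$, and $\Gamma$ is killed by a map $(w_j)\mapsto\sum\alpha_j(a/\ell)\cdot w_j$ in which not all $\alpha_j$ are divisible by $\ell$. So $u=\sum\alpha_j\cdot x^j$ has an $\ell$-division point in $K_0(C[b])$. In other words, the class of $u$ in
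\[
	C(K_0)/\ell\cdot C(K_0)=\H^1(K_0,C[\ell])
\]
is inflated from $\H^1((A/b)^\times,C[\ell])$. If $q>2$ the latter group vanishes, since the subgroup $k^\times$ has order prime to $p$ and has no nonzero invariants in $C[\ell]$. So $u\in\ell\cdot C(K_0)$. If $q=2$ we use that the inflation map factors through $\H^1(F,C[\ell])=C(F)/\ell\cdot C(F)$, which gives $u\in C(F)+\ell\cdot C(K_0)$. Both conclusions contradict Lemma \ref{free}.
\end{proof}

\subsection{Primitive points}

Let $\fp$ be a prime of $R$ of degree $d$. Denote by $k_\fp$ its residue field and by $\N\fp\in A$ the characteristic polynomial of $\theta$ acting on $k_\fp$. If $\fp\nmid b(\theta)$, then the Frobenius at $\fp$ acts on $C[b]$ as $\N\fp$. Moreover
\begin{equation}\label{reduction}
	C_z(k_\fp)\cong A/(\N\fp-z^d).
\end{equation}
Indeed, on $k_\fp\otimes\bar k\cong\bar k^d$ the operator $\theta$ is diagonal and $\tau\otimes1$ permutes the coordinates cyclically, so $\theta+z\tau$ has characteristic polynomial $\N\fp-z^d$. The module is cyclic because for every $\ell$ it has at most $|\ell|$ elements killed by $\ell$.

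We need two estimates. For the first, let $L'/K_0$ be a finite Galois extension and $\Sigma'$ a union of conjugacy classes in its group. Let $n'$ be the degree of $\bar kL'$ over $\bar kK_0$, and $g'$ its genus. Then the number of unramified primes of degree $d$ with Frobenius in $\Sigma'$ is at most
\begin{equation}\label{weil}
	\frac{\#\Sigma'}{n'd}\big(q^d+1+2g'q^{d/2}\big).
\end{equation}
This is Weil's bound, applied to the twists over $\FF_{q^d}$ of the curve of $L'$ by the elements of $\Sigma'$. The second estimate is the Brun--Titchmarsh inequality \cite{Hsu96}. It says that if $\deg\ell<d$, then the number of primes of $A$ of degree $d$ in a given invertible class modulo $\ell$ is
\begin{equation}\label{brun}
	O\Big(\frac{q^d}{|\ell|\,(d-\deg\ell)}\Big),
\end{equation}
uniformly in $\ell$ and in the class.

\begin{proposition}\label{sieve}
Let $S$ be a finite set of primes of $A$ that contains the primes of degree one and the primes dividing $b$. Let $\sigma\in\Gal(L(a,b)/K_0)$. Then for every sufficiently large $d$ there is a prime $\fp$ of $R$ of degree $d$, with Frobenius conjugate to $\sigma$, such that
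\[
	U_z\longrightarrow C_z(k_\fp)/\ell\cdot C_z(k_\fp)
\]
is surjective for all $z\in\FF_p^\times$ and all $\ell\notin S$.
\end{proposition}

\begin{proof}
Put $L=L(a,b)$, let $\Sigma$ be the conjugacy class of $\sigma$, and put $\rho=\#\Sigma/[L:K_0]$. Implied constants may depend on $q$, $m$ and $L$. Since $L$ has constant field $k$, Chebotarev's theorem gives $(\rho+o(1))q^d/d$ primes $\fp$ of degree $d$ with Frobenius in $\Sigma$.

Call such a prime \emph{bad for $(\ell,z)$} if the displayed map is not surjective. By (\ref{reduction}) this means that $\ell$ divides $\N\fp-z^d$ and that $U_z$ maps into $\ell\cdot C_z(k_\fp)$, which is a $k$-vector space of dimension $d-\deg\ell$. We count the bad primes according to the size of $\ell$. Put $d_\pm=d/2\pm\log_qd$, and fix $u=x^j$ with $j\in J$.

\smallskip
\emph{Primes $\ell\notin S$ with $\deg\ell\leq d_-$.} Let $L_{\ell,z}$ be the splitting field over $K_0$ of the equation $\ell\cdot v=u$ in $C_z$, and put $L'=LL_{\ell,z}$. If $\fp$ is bad for $(\ell,z)$, then this equation has $|\ell|$ distinct solutions in $k_\fp$, so $\fp$ splits completely in $L_{\ell,z}$. The Frobenius of $\fp$ in $L'$ therefore lies in a fixed conjugation-invariant set of at most $\#\Sigma$ elements.

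Put $\bar L=\bar kL$. We claim that
\begin{equation}\label{degree}
	[\bar kL':\bar L]=|\ell|\,(|\ell|-1).
\end{equation}
As $\ell\notin S$, the extension $\bar L/F$ is unramified at $\ell(\theta)$. By Eisenstein's criterion $\bar L(C_z[\ell])$ has group $(A/\ell)^\times$ over $\bar L$. The group of $\bar kL'$ over $\bar L(C_z[\ell])$ is a subgroup of $C_z[\ell]$ stable under $(A/\ell)^\times$, so it is either all of $C_z[\ell]$ or trivial. Suppose it is trivial. Since $|\ell|-1$ is prime to $p$, there is then a $v\in\bar L$ with $\ell\cdot v=u$. This $v$ is unique, because $|\ell|>2$ and hence $C_z[\ell]\cap\bar L=0$. So it is fixed by $\Gal(\bar L/K_0)$, contradicting Lemma \ref{free}. This proves (\ref{degree}).

As in Lemma \ref{kummer}, the extension $L'/L$ is tame at infinity. It is generated by two solutions of $\ell\cdot v=u$, so at the finite places its different divides $\ell(\theta)^2$. The Riemann--Hurwitz formula gives $g'=O(n'\deg\ell)$. By (\ref{weil}) and (\ref{degree}), the number of primes that are bad for $(\ell,z)$ is at most
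\[
	\frac{\rho}{|\ell|\,(|\ell|-1)}\frac{q^d}{d}+O\Big(\frac{q^{d/2}\deg\ell}{d}\Big).
\]
For $\nu\geq2$ there are at most $(q^\nu-1)/\nu$ primes of degree $\nu$, so
\[
	\sum_{z}\sum_{\ell\notin S}\frac{1}{|\ell|\,(|\ell|-1)}
	\leq(p-1)\sum_{\nu\geq2}\frac{1}{\nu q^\nu}\leq\frac14 .
\]
The error terms add up to $O(q^{d/2+d_-}/d)=O(q^d/d^2)$. So this range accounts for at most $(\rho/4+o(1))q^d/d$ bad primes.

\smallskip
\emph{Primes $\ell$ with $\deg\ell>d_-$, when $m>1$.} In this case $J$ has at least two elements. Let $u'=x^{j'}$ with $j'\in J$ different from $j$. If $\fp$ is bad for $(\ell,z)$, then the image of $U_z$ in $C_z(k_\fp)$ has dimension less than $d_+$. So $\fp$ divides $\alpha\cdot u+\alpha'\cdot u'$ for some $\alpha,\alpha'\in A$ of degree at most $d_+/2$, not both zero. There are $O(q^{d_+})$ such elements of $R$. They are nonzero by Lemma \ref{free}, and have degree $O(q^{d_+/2})$. Together they have $O(q^{3d_+/2})=o(q^d/d)$ prime factors.

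\smallskip
\emph{Primes $\ell$ with $\deg\ell>d_-$, when $m=1$.} If $\fp$ is bad for $(\ell,z)$ and $\deg\ell>d_+$, then $\fp$ divides $\alpha\cdot u$ for some nonzero $\alpha$ of degree at most $d_-$. Counting as above, there are $O(q^{2d_-})=O(q^d/d^2)$ such $\fp$. For the remaining $\ell$ we use only the congruence $\N\fp\equiv z^d\pmod\ell$. As $m=1$, the map $\fp\mapsto\N\fp$ is a bijection onto the primes of $A$. By (\ref{brun}), the number of primes that are bad for one of these $\ell$ is at most a constant times
\[
	\frac{q^d}{d}\sum_{d_-<\deg\ell\leq d_+}\frac1{|\ell|}=O\Big(\frac{q^d\log d}{d^2}\Big).
\]

\smallskip
In both cases at least $(3\rho/4-o(1))q^d/d$ primes are not bad for any $(\ell,z)$ with $\ell\notin S$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{gauss}]
Write $M=A/f_1\oplus\cdots\oplus A/f_s$ with the $f_i$ monic and $s=\max(1,\mu(M))$. We construct fields of degree $pm$ under either of the following assumptions, which together cover all the assertions of the theorem:
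\begin{enumerate}
\item[(I)] $J$ contains $s$ distinct elements $j_1,\ldots,j_s$;
\item[(II)] $m=1$ and $q>p$.
\end{enumerate}

\emph{Choice of the modulus.} Let $S_1$ be the set of primes of $A$ that have degree one or divide $f_1\cdots f_s$. We choose distinct primes $\fp_1,\ldots,\fp_s$ of $R$ successively. Once $\fp_i$ has been chosen, $S_{i+1}$ is obtained from $S_i$ by adding the prime factors of $\N\fp_i-z$ for all $z\in\FF_p^\times$. The prime $\fp_i$ is supplied by Proposition \ref{sieve}, for $S=S_i$ and for a large $d\equiv1\pmod{p-1}$. The element $\sigma$ is the one that Lemma \ref{kummer} associates with the following data.

In case (I) put
\[
	a=f_1\cdots f_s\prod_{\ell\in S_1}\ell,\qquad b=a^2\prod_{\ell\in S_i\setminus S_1}\ell .
\]
Take $\gamma\equiv1\pmod{a^2}$. Take $w_{j_i}=f_i\cdot w$ for a generator $w$ of $C[a]$, and $w_j=0$ for $j\neq j_i$.

In case (II) put $a=f_i$ and $b=f_i\prod_{\ell\in S_i}\ell$, and take $w_0=0$. For $\ell\mid f_i$ take $\gamma\equiv1+f_i$ modulo the $\ell$-part of $b$. For the other $\ell\in S_1$ take $\gamma\equiv c\pmod\ell$. Note that $c\notin\FF_p$, since $q>p$.

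In both cases take $\gamma\equiv t\pmod\ell$ for $\ell\in S_i\setminus S_1$. Such an $\ell$ has degree at least $2$, and $\N\fp_i\equiv\gamma\pmod b$. Therefore
\begin{equation}\label{avoid}
	\ell\nmid\N\fp_i-z\qquad\text{for all }\ell\in S_i\setminus S_1\text{ and }z\in\FF_p^\times.
\end{equation}

Let $D$ be a generator of $\fp_1\cdots\fp_s$, and put $Q_{i,z}=C_z(k_{\fp_i})$. By (\ref{reduction}) and the choice of the degrees we have $Q_{i,z}\cong A/(\N\fp_i-z)$. By Lemma \ref{units},
\[
	H_z:=H_D(C_z/R)=\coker\Big(U_z\to\bigoplus_{i=1}^sQ_{i,z}\Big).
\]
We will show that $H_1\cong M$ and that $H_z=0$ for $z\neq1$, by computing $\ell$-primary parts.

\smallskip
\emph{Primes $\ell\notin S_1$.} Fix $z$. We may assume that $\ell$ divides some $\N\fp_i-z$. Take $i$ minimal. For $i'>i$ we have $\ell\in S_{i'}$, so by (\ref{avoid}) the module $Q_{i,z}$ is the only summand with nonzero $\ell$-primary part. By (\ref{avoid}) again, $\ell\notin S_i$. So $U_z$ surjects onto $Q_{i,z}/\ell Q_{i,z}$, and the $\ell$-primary part of $H_z$ is zero.

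\smallskip
\emph{Primes $\ell\in S_1$, and $z\neq1$.} Every $\N\fp_i$ is congruent modulo $\ell$ to $1$ or, in case (II), to $c\notin\FF_p$. So all the $Q_{i,z}$ have trivial $\ell$-primary part.

\smallskip
\emph{Primes $\ell\in S_1$ and $z=1$, in case \textup{(I)}.} Choose a prime of $L(a,b)$ above $\fp_i$ whose Frobenius is $\sigma$. Reduction at this prime embeds $C[a^2]$ in $Q_{i,1}$. Consider the map
\[
	Q_{i,1}/aQ_{i,1}\longrightarrow C[a]\colon\quad u\longmapsto v^{\#k_{\fp_i}}-v,
\]
where $v$ is any solution of $a\cdot v=u$ in an algebraic closure of $k_{\fp_i}$. It is $A$-linear and injective, and hence bijective by counting. It sends $x^{j_i}$ to $f_i\cdot w$, and the other $x^j$ with $j\in J$ to zero. If $q=2$ there is one further generator of $U_1$, namely $1$. It is killed by $t(t+1)$, so it lies in $C[a]=a\cdot C[a^2]$ and also maps to zero.

Since $j_1,\ldots,j_s$ are distinct, it follows that
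\[
	H_1/aH_1\cong\bigoplus_i A/f_i=M.
\]
For $\ell\in S_1$ this module is already killed by $a/\ell$. So $(a/\ell)H_1=aH_1$, and by Nakayama's lemma the $\ell$-primary part of $H_1$ is killed by $a$. It is therefore isomorphic with that of $M$.

\smallskip
\emph{Primes $\ell\in S_1$ and $z=1$, in case \textup{(II)}.} By the choice of $\gamma$, the polynomials $\N\fp_i-1$ and $f_i$ have the same $\ell$-adic valuation. So the $\ell$-primary parts of $Q_{i,1}$ and $A/f_i$ are isomorphic. Since $\sigma$ fixes $v_0$, the generator $1$ of $U_1$ maps into $f_iQ_{i,1}$, and so its $\ell$-primary component vanishes. Again the $\ell$-primary parts of $H_1$ and $M$ are isomorphic.

\smallskip
Proposition \ref{descent} now shows that the field $K$ of (\ref{field}) has $H(C/\O_K)\cong M$. It is separable of degree $pm$ over $F$, and its genus tends to infinity with $\deg\fp_s$. Finally, if $p=2$ and $m=1$ then Hensel's lemma gives two roots of $y^2-cy=1/D$ in $k((\theta^{-1}))$, so $K$ is real quadratic.
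\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

From here on $K$ is again arbitrary. Fix a prime $\ell$ of $A$, put $\kappa=A/\ell$, and let $\zeta\in\kappa$ be the class of $t$. The ring $K\otimes\kappa$ is a field, and $\zeta-\theta$ is a nonzero element of it.

\subsection{The Cartier operator}

Let $\Omega_K$ be the space of rational differentials on $X$, and let $\psi\colon\Omega_K\to\Omega_K$ be the $[k:\FF_p]$-th iterate of the Cartier operator \cite{Serre58}. It satisfies
\[
	\psi(b^q\omega)=b\,\psi(\omega)\qquad(b\in K),
\]
and it preserves regularity at every point. So it maps $\H^0(X,\Omega_X(qZ))$ to $\H^0(X,\Omega_X(Z))$ for every divisor $Z$. At each place $v$ it extends to the completion and leaves $\Tr_{k_v/k}\Res_v$ invariant. We extend $\psi$ to $\Omega_K\otimes\kappa$ by $\kappa$-linearity.

The following lemma is the source of the factor $1/e$ in Theorems \ref{thm2} and \ref{thm4}.

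\begin{lemma}\label{vandermonde}
Let $W$ be a vector space over $K\otimes\kappa$ and $V\subset W$ a $\kappa$-subspace. Assume that for all finite families of elements $b_\nu\in K$ and $v_\nu\in V$ we have
\begin{equation}\label{root}
	\sum_\nu b_\nu^qv_\nu=0\quad\Longrightarrow\quad\sum_\nu b_\nu v_\nu=0.
\end{equation}
Then for every $e\geq1$ the map
\[
	V^e\longrightarrow W\colon\quad(v_0,\ldots,v_{e-1})\longmapsto\sum_{\nu=0}^{e-1}\theta^{\nu q^{e-1}}v_\nu
\]
is injective.
\end{lemma}

\begin{proof}
Take an element of the kernel. Applying (\ref{root}) repeatedly gives
\[
	\sum_{\nu=0}^{e-1}\big(\theta^{q^i}\big)^\nu v_\nu=0\qquad(0\leq i\leq e-1).
\]
The matrix of this system is a Vandermonde matrix in the distinct elements $\theta,\theta^q,\ldots,\theta^{q^{e-1}}$ of $K$. So all $v_\nu$ vanish.
\end{proof}

\subsection{The dual of the class module}

\begin{lemma}\label{dual}
The $\kappa$-vector space $\Hom_A(H(E/\O_K),\kappa)$ embeds in the space of those $\omega\in\H^0(X,\Omega_X(B))\otimes\kappa$ that satisfy
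\begin{equation}\label{cartier}
	\sum_{i=1}^r\psi^i(a_i\omega)=(\zeta-\theta)\,\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fb$ be the set of $\xi\in K_\infty$ with $\ord_v\xi\geq\ord_vB$ at all infinite places $v$. For $\xi\in\fb$ the assumption on $B$ gives $\ord_v(a_i\xi^{q^i})\geq\ord_v\xi$. By successive approximation, $\phi(t)$ maps $\theta^{-\nu-1}\fb$ onto $\theta^{-\nu}\fb$ for all $\nu\geq0$. The image of $\exp_E$ is open and stable under $\phi(t)$, so it contains $\fb$. Thus $H(E/\O_K)$ is a quotient of the $k$-vector space
\[
	K_\infty/(\O_K+\fb)=\H^1(X,\O_X(-B)).
\]
By Serre duality every $k$-linear map $H(E/\O_K)\to\kappa$ is of the form
\[
	\xi\longmapsto\langle\omega,\xi\rangle=\sum_{v\mid\infty}\Tr_{k_v/k}\Res_v(\xi\omega)
\]
for a unique $\omega\in\H^0(X,\Omega_X(B))\otimes\kappa$. Since $\langle\omega,a_i\xi^{q^i}\rangle=\langle\psi^i(a_i\omega),\xi\rangle$, we have
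\[
	\langle\omega,\phi(t)\xi\rangle=\Big\langle\theta\omega+\sum_i\psi^i(a_i\omega),\,\xi\Big\rangle.
\]
If the map is $A$-linear then this equals $\langle\zeta\omega,\xi\rangle$ for all $\xi\in K_\infty$, and (\ref{cartier}) follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
We turn (\ref{cartier}) into a system of the first order. For $\omega$ as in Lemma \ref{dual} and $1\leq i\leq r$ put
\[
	\eta_i(\omega)=\sum_{j=i}^r\psi^{j-i}(a_j\omega)\ \in\ \H^0(X,\Omega_X(q^iB))\otimes\kappa,
\]
and put $\eta_{r+1}(\omega)=0$. Then
\begin{equation}\label{system}
	\psi\eta_1(\omega)=(\zeta-\theta)\,\omega,\qquad
	\eta_i(\omega)=a_i\omega+\psi\eta_{i+1}(\omega).
\end{equation}
By the first equation the map $\omega\mapsto(\eta_1(\omega),\ldots,\eta_r(\omega))$ is injective. Let $V\subset(\Omega_K\otimes\kappa)^r$ be its image. Lemma \ref{dual} gives $\rk_\ell H(E/\O_K)\leq\dim_\kappa V$.

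We check that $V$ satisfies (\ref{root}). Suppose that $\sum_\nu b_\nu^q\eta_i(\omega_\nu)=0$ for all $i$. Applying $\psi$ to the relation for $i=1$ gives $(\zeta-\theta)\sum_\nu b_\nu\omega_\nu=0$, so $\sum_\nu b_\nu\omega_\nu=0$. The second equation in (\ref{system}) then gives
\[
	\sum_\nu b_\nu\eta_i(\omega_\nu)
	=a_i\sum_\nu b_\nu\omega_\nu+\psi\Big(\sum_\nu b_\nu^q\eta_{i+1}(\omega_\nu)\Big)=0
\]
for all $i$, as required.

By Lemma \ref{vandermonde} the space $V^e$ embeds in $\H^0(X,\Omega_X(Z))^r\otimes\kappa$, where
\[
	Z=q^rB+(e-1)q^{e-1}\infty.
\]
As $Z$ is effective, $\H^0(X,\Omega_X(Z))$ has dimension at most $g+\deg Z$. Hence
\[
	e\,\rk_\ell H(E/\O_K)\leq r\big(h+(e-1)q^{e-1}n\big).
\]
The right-hand side does not depend on $\ell$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

Let $d$ tend to infinity through the multiples of the degree over $k$ of the constant field of $F(E[\ell])$. Consider the monic primes $P\in k[\theta]$ of degree $d$ that do not divide $a_r\ell(\theta)$ and that split completely in $F(E[\ell])$. Let $s$ be their number and $D$ their product. By Chebotarev's theorem $sd/q^d$ tends to a positive limit.

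For each of these primes $E(k[\theta]/P)$ contains a copy of $(A/\ell)^r$. The $\ell$-rank of a finite $A$-module is also the dimension of its $\ell$-torsion, so it does not increase on passing to submodules or to quotients. Since $U(E/k[\theta])$ is finitely generated, the sequence (\ref{ray}) gives
\begin{equation}\label{lower}
	\rk_\ell H_D(E/k[\theta])\geq rs-O(1).
\end{equation}

Now put
\[
	K=F(y),\qquad y^p+Dy+D=0.
\]
This polynomial is Eisenstein at every prime dividing $D$, and its derivative is $D$. So $K/F$ is separable of degree $p$ with constant field $k$, its ring of integers is $k[\theta][y]$, and the different of $\O_K$ is $D\O_K$. In particular $\Tr_{K/F}\O_K\subset Dk[\theta]$. The trace $K_\infty\to k((\theta^{-1}))$ is surjective and commutes with $\phi(t)$ and $\exp_E$. It therefore induces a surjection
\[
	H(E/\O_K)\longrightarrow H_D(E/k[\theta]).
\]

At infinity the Newton polygon of $y^p+Dy+D$ has two sides, of lengths $1$ and $p-1$, so the ramification there is tame. The Riemann--Hurwitz formula gives $g=psd/2+O(1)$. Hence $\log_qg=d+O(1)$ and
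\[
	s=\Big(\frac2p+o(1)\Big)\frac{g}{\log_qg}.
\]
Together with (\ref{lower}) this proves Theorem \ref{thm3}.\qed

\section{Proof of Theorem \ref{thm4}}\label{sec4}

We keep the notation $\kappa$ and $\psi$ of \S\ref{sec2}. Regard $\M_\kappa=\M/\ell\M$, $\M'_\kappa=\M'/\ell\M'$ and $\Omega_\kappa=\Omega_X\otimes\kappa$ as sheaves of $\O_X\otimes\kappa$-modules on $X$. Write $\tau$ also for the canonical semilinear map $\M\to\tau^\ast\M$.

By \cite[\S4]{Taelman11}, the modules $\Ext^i(\1,\M)$ are the hypercohomology modules of the complex $\sigma-j\tau\colon\M\to\M'$, placed in degrees $0$ and $1$. Quasi-coherent sheaves on $X\times\Spec A$ have no cohomology above degree $1$. So $\Ext^2(\1,\M)/\ell\Ext^2(\1,\M)$ is the cokernel of
\[
	\sigma-j\tau\colon\H^1(X,\M_\kappa)\longrightarrow\H^1(X,\M'_\kappa).
\]

By Serre duality, the $\kappa$-linear forms on $\H^1(X,\M'_\kappa)$ are the maps $\tr\circ\H^1(\omega)$ with $\omega\in\Hom(\M'_\kappa,\Omega_\kappa)$. Here $\tr\colon\H^1(X,\Omega_\kappa)\to\kappa$ is the sum of the residues, so it is invariant under $\psi$. The composition of such a form with $\sigma-j\tau$ is therefore
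\[
	\tr\circ\,\H^1(\omega\sigma-\psi\omega j\tau).
\]
The map $\omega\sigma-\psi\omega j\tau\colon\M_\kappa\to\Omega_\kappa$ is $\O_X\otimes\kappa$-linear. By Serre duality for $\M_\kappa$, the composition vanishes if and only if this map does. So the dual of the cokernel is
\[
	V=\{\,\omega\in\Hom(\M'_\kappa,\Omega_\kappa)\mid\omega\sigma=\psi\omega j\tau\,\}.
\]

View $V$ inside the space of rational homomorphisms from $\M'_\kappa$ to $\Omega_\kappa$. If $\sum b_\nu^q\omega_\nu=0$ with $b_\nu\in K$ and $\omega_\nu\in V$, then
\[
	\Big(\sum_\nu b_\nu\omega_\nu\Big)\sigma=\psi\Big(\sum_\nu b_\nu^q\omega_\nu\Big)j\tau=0.
\]
As $\sigma$ is generically surjective, $\sum b_\nu\omega_\nu=0$. So Lemma \ref{vandermonde} applies, and it embeds $V^e$ in $\Hom(\M'_\kappa,\Omega_\kappa(Z))$ with $Z=(e-1)q^{e-1}\infty$. The dimension of the latter space is at most
\[
	\dim_\kappa\H^1(X,\M'_\kappa)+r\deg Z.
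\]
Dividing by $e$ gives Theorem \ref{thm4}.\qed

\end{document}
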